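# Geometrical spin clusters and interfaces of the two-dimensional Ising model with annealed bond dilution at fixed concentration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monte Carlo work has placed the geometrical spin clusters of the two-dimensional thermalized bond Ising model in the Ising universality class. We prove a stronger statement, for annealed dilution of any strength and with the number of bonds held fixed. In a rectangle of size $L$, the joint law of all macroscopic clusters and interfaces, recorded site by site, approaches in total variation that of the regular Ising model at an explicit coupling $K_c+\lambda/L$. The values $\kappa=3$, $D_I=11/8$ and $D_c=187/96$ follow. The constraint has two effects that the exponents do not show. It widens the critical window from $1/L$ to $\ln L/L$, and it produces a shift that does not depend on the dilution: at the bulk critical point, a square with fixed boundary spins has $\lambda=-1/2$. We also prove a stability bound for all events concerning macroscopic clusters of the regular model. It yields the off-critical percolation exponent $\beta_G=5/96$.

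**Keywords:** Schramm–Loewner evolution, annealed disorder, Fisher renormalization, rigorous results

## 1. Introduction

In the square-lattice Ising model, clusters of neighboring equal spins percolate exactly below the Curie temperature [2]. At the critical point these geometrical clusters and their interfaces are fractals, with predicted dimensions $D_c=187/96$ and $D_I=11/8$ [3]. A critical interface is now known to converge to the Schramm–Loewner evolution SLE$_\kappa$ with $\kappa=3$ [4], and the family of all interfaces to the loop ensemble CLE$_3$ [5].

Recent work addresses the stability of this picture. The preprints [6] obtain SLE$_3$ for sufficiently weak quenched bond disorder and for weak finite-range interactions. Feng [7] considers the regular model in a square of side $L$, with coupling within $O(1/L)$ of the critical one. For a single Dobrushin interface, Feng shows that the density of its law with respect to the critical law has bounded moments of every order.

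Annealed disorder was examined numerically by Davatolhagh, Moshfeghian and Saberi [1] in the thermalized bond Ising model (TBIM). Their estimates of $\kappa$, $D_I$, $D_c$ and the percolation exponents $\nu_G,\beta_G$ matched the Ising values, which they attributed to Fisher renormalization [8]. Fisher's theory concerns a system whose bond concentration is constrained. The thermodynamics of that ensemble is known [9], and there are scaling predictions for its logarithmic corrections and finite-size behavior [10]. To our knowledge, the law of its clusters has not been determined. The constraint is global and is not small, so the results of [6, 7] do not apply.

We determine this law in Theorem 2. On the way we prove Theorem 1, which extends the bound of [7] to all macroscopic clusters jointly and to arbitrary boundary conditions, with an explicit tail estimate. Section 2 defines the model. Section 3 develops the finite-size estimates. Section 4 states, proves and discusses the results, and section 5 summarizes them.

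## 2. The model system

Let $\Lambda=\{1,\dots,\lfloor AL\rfloor\}\times\{1,\dots,L\}$, with $A\ge1$ fixed. Divide the boundary of $[0,A]\times[0,1]$ into finitely many arcs marked $+$, $-$ or free. After scaling by $L$, the outer neighbors of $\Lambda$ along a $\pm$ arc carry that spin, and edges leaving through a free arc are deleted. Let $\ell_{\rm fix}$ and $\ell_{\rm free}$ be the total unscaled lengths of the two kinds of arc, and let $N$ be the number of edges.

For an edge $e=ij$ put $\varepsilon_e=\sigma_i\sigma_j$, and let $U=\sum_e\varepsilon_e$. The regular Ising measure is $\mu_K\propto e^{KU}$. It is critical at $e^{-2K_c}=\sqrt2-1$, where we write $\mu_c$.

In the annealed model each edge also carries a variable $n_e\in\{0,1\}$. With $k_B=1$, set

$$H=J\sum_e n_e(1-\varepsilon_e),\qquad W=\sum_e n_e,\qquad P_a\propto a^W(1-a)^{N-W}e^{-H/T},$$

and $w=e^{-2J/T}$. Summing over the $n_e$, as in [9], shows that the spins have law $\mu_K$ with

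$$1-e^{-2K}=a(1-w).\tag{1}$$

Given the spins, the $n_e$ are independent. Their mean is $a_+=a$ if $\varepsilon_e=1$, and $a_-=awe^{2K}$ otherwise. Hence

$$\langle W\mid\sigma\rangle=\tfrac12(a_++a_-)N+\tfrac12(a_+-a_-)U.\tag{2}$$

The TBIM prescribes the bond probability $p_b=1/(1+w)$. This can be imposed in two ways.

*Free concentration.* Taking $a=p_b$ in (1) gives the cluster probability $\tanh(J/T)$ used in [1]. The simulated system is therefore exactly a regular Ising model, with

$$T_c/J=2/\ln(1+2\sqrt2)=1.4898\ldots$$

*Fixed concentration.* Let $Q=P_a(\,\cdot\mid W=m)$, which does not depend on $a$. This is the ensemble of Fisher's theory, and its spin law is not a nearest-neighbor Ising measure. Evaluating (2) at $K_c$, where the bulk value of $U/N$ is $1/\sqrt2$, gives the known critical concentration [9] and the coefficient of $U$:

$$p_c(w)=\frac{1+(\sqrt2-1)w}{2(1-w)},\qquad g(w)=\frac{\sqrt2-1-w}{\sqrt2\,(1-w)}.\tag{3}$$

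The range $0<w<\sqrt2-1$ covers every critical concentration strictly between $1/2$ and $1$.

We next specify the observables. A *grid of mesh $r$* consists of the outermost sites of $\Lambda$, together with rows and columns that cut the rest into rectangular *cells* with sides between $r$ and $3r$. A *$\ast$-path* may take diagonal steps.

Fix $0<\eta\le1/10$ and a grid $\Gamma$ of mesh $\eta L$. Let $S_\eta$ consist of the sites joined to $\Gamma$ by a $\ast$-path of equal spins, together with their $\ast$-neighbors in $\Lambda$. Let $\mathcal M_\eta$ be the family of events determined by $S_\eta$ and its spins. This information includes every cluster that touches the boundary or has diameter above $3\eta L$, and its interfaces under either tie-breaking rule. Write

$$\|P-P'\|_\eta=\sup_{E\in\mathcal M_\eta}|P(E)-P'(E)|.$$

## 3. Analytical method and finite-size scaling

By (2), the constraint acts on the spins only through $U$, whose fluctuations have order $L\sqrt{\ln L}$. We will show that knowledge of the macroscopic clusters typically moves the mean of $U$ by only $O(L)$.

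In this section $\Lambda$ is any rectangle with sides comparable to $L$, each outer neighbor is $+$, $-$ or absent, and $|K-K_c|\le M/L$. Constants depend on $M$ and on the shape bounds, and in section 3.4 also on $\eta$. The estimates thus apply to cells too, with $L$ replaced by the mesh. Distances are in the maximum norm, and $B_s$ is a box of radius $s$. Each edge is located at one of its endpoints in $\Lambda$, and $d_e\ge1$ is its distance to the complement of $\Lambda$.

### 3.1. Known estimates

Besides the FKG and Griffiths–Ginibre inequalities, we use the following results.

**(A)** For $s=O(L)$, the Fortuin–Kasteleyn (FK) model has an open circuit in $B_{2s}\setminus B_s$ with probability at least $c>0$, under any boundary condition. The same holds for dual circuits [11].

**(B)** For $s=O(L)$, $\langle\varepsilon_e\rangle^+_{B_s(e)}-\langle\varepsilon_e\rangle^{\rm free}_{B_s(e)}\le C/s$. This is [12, Theorems 1.6(iii) and 1.13] below the characteristic length, which is comparable to $|K-K_c|^{-1}$. It extends to our range by monotonicity in $s$.

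**(C)** At $K_c$ in the plane, $\operatorname{Cov}(\varepsilon_e,\varepsilon_f)\sim\pi^{-2}\|e-f\|_2^{-2}$ [13]. In a smooth bounded simply connected domain with lattice spacing $\delta$,
$$\langle\varepsilon_z\rangle=2^{-1/2}\pm\frac{\delta\, l(z)}{2\pi}+o(\delta)$$
for plus and free boundary conditions respectively [14]. Here $l$ is the hyperbolic metric, normalized to $1/\operatorname{Im}z$ in the half-plane.

**(D)** In any finite Ising ferromagnet with arbitrary site fields, the difference $\langle\sigma_o\rangle^+-\langle\sigma_o\rangle^-$ between plus and minus boundary conditions is at most its value in zero field [15].

### 3.2. Influence of distant spins

**Lemma 1.** *There is $\alpha\in(0,1)$ such that, for concentric boxes with $2\le 2s\le t=O(L)$:*

*(a) The conditional laws of the spins in $B_s$, given any two configurations outside $B_t$, have ratio at most $\exp[C(s/t)^\alpha]$. The boxes may cross the boundary of $\Lambda$.*

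*(b) If $B_t\subset\Lambda$, then given any spins outside $B_t$, a $\ast$-path of equal spins crosses the annulus with probability at most $C(s/t)^\alpha$.*

*Proof.* (a) Let $F(\xi,\zeta)$ be the logarithm of the partition function with spins $\xi$ in $B_s$ and $\zeta$ outside $B_t$. The FKG lattice condition passes to marginals, so

$$G(\xi,\zeta)=F(\xi,\zeta)-F(\xi,-)-F(-,\zeta)+F(-,-)$$

increases in both arguments. Thus $0\le G\le G(+,+)=:4I$, and the ratio in question is at most $e^{8I}$.

Merge the inner sites into one spin $\sigma_o$. With the outer spins all equal to $\pm$, its mean is $\tanh(x\pm I)$ for some $x$. Add a field at $o$ that cancels $x$, and regard the boundary spins of $\Lambda$ as site fields. By (D) and Griffiths' inequality, $\tanh I$ is at most the FK crossing probability of the full annulus with wired boundaries. By (A), this is at most $(1-c)^{\lfloor\log_2(t/s)\rfloor}$.

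(b) For a plus path we may take plus boundary conditions. Consider a sequence of disjoint annuli, of order $\ln(t/s)$ in number. By (A), each contains an open circuit surrounded by a dual circuit with conditional probability at least $c$. These open circuits receive independent fair signs, and a minus circuit blocks the path. Minus paths are treated symmetrically. ∎

Let $\varepsilon_e^s$ be the conditional mean of $\varepsilon_e$ given the spins outside $B_s(e)$. Let $u$ be the mean of $\varepsilon_e$ in the infinite-volume plus state. Define

$$v_e(s)=\begin{cases}1/s,&s\le d_e,\\ d_e^{-1}(d_e/s)^\alpha,&s>d_e.\end{cases}$$

A square $q$ of side $s$ contains $O(s)$ edges with any given value of $d_e$, so

$$\sum_{e\in q}v_e(s)\le Cs.\tag{4}$$

**Lemma 2.** *For $1\le s=O(L)$ we have $|\varepsilon_e^s-u|\le C/\min(s,d_e)$ and $\max\varepsilon_e^s-\min\varepsilon_e^s\le Cv_e(s)$.*

*Proof.* Suppose $16\le s\le d_e/2$. By Ginibre's inequality, the function

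$$\zeta\mapsto\langle\varepsilon_e\rangle^+_{B_{s/4}(e)}-\langle\varepsilon_e\rangle^\zeta_{B_{s/4}(e)}$$

is nonnegative. Its infinite-volume mean is at most $C/s$ by (B). By Lemma 1(a), its mean under any boundary condition on $B_s(e)$ is then at most $C'/s$. This proves the first bound in this range. The other cases are trivial or follow by averaging.

The second bound follows from the first when $s\le 4d_e$. For larger $s$, apply Lemma 1(a) to $\varepsilon_e^{d_e}-u$, which is $O(1/d_e)$ and depends only on $B_{d_e+1}(e)$. ∎

We now decompose $U$ by scales. Tile the lattice by nested dyadic blocks of side $2^j$, from $j=0$ until one block covers $\Lambda$, and keep those meeting $\Lambda$. For a block $b$ of level $j$, let $\hat b$ be the set of sites of $\Lambda$ within distance $2^j$ of $b$. For $e\in b$, let $\varepsilon_e^{(j)}$ be the conditional mean of $\varepsilon_e$ given the spins outside $\hat b$. Put $\varepsilon_e^{(-1)}=\varepsilon_e$. Then

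$$U-\langle U\rangle=\sum_bX_b,\qquad X_b=\sum_{e\in b}\big(\varepsilon_e^{(j-1)}-\varepsilon_e^{(j)}\big),\qquad |X_b|\le C2^j.\tag{5}$$

Indeed, the sets $\hat b$ are nested, so $\varepsilon_e^{(j)}$ is an average of $\varepsilon_e^{(j-1)}$, and the bound follows from Lemma 2 and (4). Each $X_b$ depends only on $\hat b$ and its neighbors, and has mean zero given the spins outside $\hat b$.

Split each level into 25 *classes* according to the block coordinates modulo 5. Given the spins outside all the sets $\hat b$ of one class, the configurations in those sets are independent.

### 3.3. Finite-size scaling of the energy

Let $\chi(s)$ be the sum of the critical full-plane covariances $\operatorname{Cov}(\varepsilon_e,\varepsilon_f)$ over $f$ within distance $s$ of $e$. By (C), as $s\to\infty$,

$$\chi(s)\sim\tfrac4\pi\ln s,\qquad \chi(s)-\chi(\eta s)\to\tfrac4\pi\ln(1/\eta).\tag{6}$$

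The logarithms in the next lemma are familiar for special boundary conditions [16]. We need the stated uniformity.

**Lemma 3.** *Uniformly in the boundary condition and in $|K-K_c|\le M/L$,*

$$\langle|U-\langle U\rangle|^3\rangle\le C(L\ln L)^3,\qquad \operatorname{Var}U=2|\Lambda|\chi(L)+O(L^2).\tag{7}$$

*For the rectangle and boundary conditions of section 2, uniformly in $|\lambda|\le M$,*

$$\langle U\rangle_{K_c+\lambda/L}=\frac N{\sqrt2}+\frac{L\ln L}{\pi}\big[\ell_{\rm fix}-\ell_{\rm free}+8A\lambda+o(1)\big].\tag{8}$$

*Proof.* Each class in (5) is conditionally a sum of $O(L^24^{-j})$ independent centered terms of size $O(2^j)$. Its third absolute moment is $O(L^3)$ by Hoeffding's inequality. Minkowski's inequality over the $O(\ln L)$ classes gives the first bound.

*Variance at $K_c$.* For edges $e,f$ at distance $s$, the Markov property lets us replace $\varepsilon_e,\varepsilon_f$ in their covariance by $\varepsilon_e^{s/8},\varepsilon_f^{s/8}$. Here and below, bounded distances need no replacement, and distance zero is read as one. Thus

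$$|\operatorname{Cov}(\varepsilon_e,\varepsilon_f)|\le Cv_e(s)v_f(s).$$

For each dyadic range of $s$, the pairs with $s>d_e/10$ involve $O(L/s)$ squares of side $s$. Each square contributes $O(s^2)$ by (4), so these pairs contribute $O(L^2)$ in all.

If $s\le d_e/10$, the product $(\varepsilon_e^{s/8}-u)(\varepsilon_f^{s/8}-u)$ is $O(s^{-2})$ and depends only on $B_{2s}(e)$. By Lemma 1(a), its mean differs from the full-plane value by $O(s^{-2}(s/d_e)^\alpha)$. The product of the means of the two factors is $O(d_e^{-2})$. These errors sum over $f$ to $O(1)$. Hence

$$\operatorname{Var}U=\sum_e\chi(d_e/10)+O(L^2).$$

Since $|\chi(L)-\chi(d_e/10)|\le C\ln(CL/d_e)$, whose sum over $e$ is $O(L^2)$, the variance formula holds at $K_c$.

*Dependence on $K$.* The derivative $\partial_K\operatorname{Var}U$ is the sum of the centered third moments of triples of edges. Label a triple so that $e,f$ is the closest pair, at distance $s$, and let $e'$ be at distance $t\ge s$ from $e$. Replace the three variables by $\varepsilon_e^{s/8},\varepsilon_f^{s/8},\varepsilon_{e'}^{t/8}$. Lemma 1(a), applied to the product of the first two centered variables, bounds the moment by

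$$Cv_e(s)v_f(s)v_{e'}(t)(s/t)^\alpha.$$

By (4), the triples in given dyadic ranges of $s$ and $t$ contribute $O(L^2t(s/t)^\alpha)$. The total is $O(L^3)$. So the variance changes by $O(L^2)$ across the window, which proves (7).

*Mean.* Take $K=K_c$ and fix a large $\rho$. Call $e$ regular if $B_{\rho d_e}(e)$ meets the boundary only within one arc of one side. There are $O(\rho d)$ irregular edges with $d_e=d$. By Lemma 2, all irregular edges contribute $O(\rho L)$ to $\langle U\rangle-N/\sqrt2$.

Choose a smooth bounded simply connected subdomain of the half-plane that agrees with it within distance $\rho$ of the point $i$. By the Schwarz lemma, $l(i)=1+O(1/\rho)$. Scaled by $d_e$, this domain agrees with $\Lambda$ around a regular edge $e$. The second bound of Lemma 2 and (C) give

$$\langle\varepsilon_e\rangle-\frac1{\sqrt2}=\pm\frac{1+O(\rho^{-\alpha})+o(1)}{2\pi d_e}\qquad(d_e\to\infty),$$

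with the plus sign near fixed arcs and the minus sign near free arcs. There are two edges per site. Summing, and letting $L\to\infty$ and then $\rho\to\infty$, gives (8) for $\lambda=0$. Integrating $\partial_K\langle U\rangle=\operatorname{Var}U$ gives the general case. ∎

### 3.4. Energy carried by an explored set

An *exploration* reveals spins one at a time. Each choice of site, and the decision to stop, depends only on the spins already seen. The set $S_\eta$ is produced by an exploration that starts from $\Gamma$. The principle that an exploration with low revealment carries little information about a sum of local terms is taken from [17].

For a nonempty event $E$ put $h(E)=1-\ln\mu_K(E)$. Jensen's inequality gives

$$\langle e^Y\rangle\le1\quad\Longrightarrow\quad\langle Y\mid E\rangle\le h(E).\tag{9}$$

For an explored set $S$, let $\phi_j(S)$ be the fraction of level-$j$ blocks with $\hat b\cap S\ne\emptyset$.

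**Lemma 4.** *If $E$ is determined by an exploration with final set $S$, then*

$$|\langle U\mid E\rangle-\langle U\rangle|\le CL\sqrt{h(E)}\sum_j\langle\phi_j(S)\mid E\rangle^{1/2}.$$

*Proof.* An outcome of the exploration that avoids $\hat b$ is an event depending only on spins outside $\hat b$. Given such an outcome, $X_b$ has mean zero. So only blocks with $\hat b\cap S\neq\emptyset$ contribute.

Within one class, let $Z$ be the sum of $X_b$ over these blocks, and $\mathcal N$ their number. Condition on the spins outside all the sets $\hat b$ of the class. Run the exploration, and expose the whole of $\hat b$ when it is first entered. The successive $X_b$ are martingale differences bounded by $C2^j$. Hoeffding's lemma gives

$$\langle\exp(tZ-Ct^24^j\mathcal N)\rangle\le1\qquad(t\in\mathbb R).$$

Apply (9) and optimize over $t$. This gives $|\langle Z\mid E\rangle|\le C2^j\sqrt{h(E)\langle\mathcal N\mid E\rangle}$. Use $\mathcal N\le CL^24^{-j}\phi_j(S)$ and sum over classes. ∎

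**Lemma 5.** *For every nonempty event $E$, $\langle\phi_j(S_\eta)\mid E\rangle\le C\sqrt{h(E)}\,(2^j/L)^{\alpha/2}$.*

*Proof.* Put $s=2^j$. We may assume that $s/L$ is small. Tile $\Lambda$ by squares $q$ of side $t=\lceil\sqrt{sL}\rceil$, and let $q'$ be the concentric square of side $3t$. The squares for which $q'$ meets $\Gamma$ form a fraction $O(t/L)$.

For any other square, consider the blocks with lower left corner in $q$. Let $Y_q$ be the fraction of them for which a $\ast$-path of equal spins joins the $\ast$-neighborhood of $\hat b$ to the boundary of $q'$. This counts every block with $\hat b\cap S_\eta\neq\emptyset$. By Lemma 1(b), $Y_q$ has mean at most $C(s/t)^\alpha$ given the spins outside $q'$.

Split the squares into 25 classes as before. Within a class the $Y_q\in[0,1]$ are conditionally independent. Hoeffding's lemma and (9) give

$$\sum_q\langle Y_q\mid E\rangle\le C(L/t)^2(s/t)^\alpha+C(L/t)\sqrt{h(E)}.$$

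Dividing by $(L/t)^2$ proves the claim. ∎

## 4. Results and discussion

### 4.1. Free concentration

By (1), this case is a question about the regular model near $K_c$.

**Theorem 1.** *Fix $A$, $M$ and $\eta$. For any boundary condition, any $|K-K_c|\le M/L$ and any nonempty $E\in\mathcal M_\eta$,*

$$\Big|\ln\frac{\mu_K(E)}{\mu_c(E)}\Big|\le CL|K-K_c|\sqrt h\,\ln(2h),\qquad h=1-\ln\mu_c(E).$$

*Moreover, $\|\mu_K-\mu_{K'}\|_\eta\le CL|K-K'|$ in this window.*

*Proof.* Let $h_K=1-\ln\mu_K(E)$, so that $\partial_Kh_K=\langle U\rangle-\langle U\mid E\rangle$. Lemmas 4 and 5, with $\phi_j\le1$, give

$$|\partial_Kh_K|\le CL\sqrt{h_K}\sum_j\min\{1,h_K^{1/4}(2^j/L)^{\alpha/4}\}\le CL\sqrt{h_K}\ln(2h_K).$$

In particular $|\partial_Kh_K|\le CLh_K$, so $h_K$ is comparable to $h$ throughout the window. Integration gives the first claim. The second follows from $|\partial_K\mu_K(E)|=e^{1-h_K}|\partial_Kh_K|\le CL$. ∎

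Let $\mathcal D$ be the density of $\mu_K$ with respect to $\mu_c$ on $\mathcal M_\eta$. Applying the theorem to the events $\{\pm\ln\mathcal D>x\}$ gives

$$\mu_c(|\ln\mathcal D|>x)\le C\exp(-cx^2/\ln^2x)\qquad(x\ge2).$$

All positive and negative moments of $\mathcal D$ are therefore bounded. Restricting to one Dobrushin interface recovers the moment bounds of [7].

Also, for every fixed $k>0$, all large $L$ and all $E\in\mathcal M_\eta$,

$$\Big|\ln\frac{\mu_K(E)+L^{-k}}{\mu_c(E)+L^{-k}}\Big|\le C_k\sqrt{\ln L}\,\ln\ln L.\tag{10}$$

Indeed, if either probability exceeds $L^{-k}$, then $h=O(\ln L)$. Otherwise the ratio lies between $1/2$ and $2$.

### 4.2. Fixed concentration

The following is our main result.

**Theorem 2.** *In the setting of section 2, suppose that $w_L\to w\in(0,\sqrt2-1)$ and that, for some $y\in\mathbb R$,*

$$\frac mN=p_c(w_L)+\big(y+o(1)\big)\,g(w)\,\frac{\ln L}{L}.$$

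*Put*

$$\lambda=\frac{\pi y}{4}-\frac{\ell_{\rm fix}-\ell_{\rm free}}{8A}.\tag{11}$$

*Then, for every fixed $\eta$:*

*(i) $\|Q-\mu_{K_c+\lambda/L}\|_\eta\to0$ as $L\to\infty$.*

*(ii) The bound (10) holds with $Q$ in place of $\mu_K$.*

*(iii) No other value of $\lambda$ satisfies (i) for all $\eta$. For $\lambda'\ne\lambda$, with $C$ independent of $\eta$,*

$$\liminf_{L\to\infty}\|Q-\mu_{K_c+\lambda'/L}\|_\eta\ge1-C\eta^{A(\lambda-\lambda')^2/\pi}.$$

*Proof.* Comparing ensembles through a local limit theorem is a classical method [18]. Here we need such a theorem at criticality, conditionally on the clusters. Write $g=g(w)$, $V=(8A/\pi)L^2\ln L$ and $\theta=\ln[a/(1-a)]$, and denote $P_a$ by $P_\theta$. By (1), $K$ is a smooth function of $\theta$ with positive derivative. Near $K_c$, both $a_\pm$ stay away from $0$ and $1$.

*Step 1: matching the mean.* If $K=K_c+\lambda'/L$, then $a_\pm$ differ from their critical values by $O(1/L)$. Equations (2), (3) and (8), with $N\sim2AL^2$, give

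$$\langle W\rangle-m=gV\,\frac{\lambda'-\lambda+o(1)}{L},$$

uniformly for bounded $\lambda'$. So there is $\theta_*$ with $\langle W\rangle=m$, and its coupling is $K_*=K_c+(\lambda+o(1))/L$. Write $\mu_*=\mu_{K_*}$. By Theorem 1, it suffices in (i) to compare $Q$ with $\mu_*$.

*Step 2: a larger exploration.* Take a second grid, of mesh $r=L(\ln L)^{-6/\alpha}$. Reveal this grid, the set $S_\eta$, and every cell of this grid that meets $S_\eta$. Call the explored set $S'$ and the outcome $\xi$. Every event of $\mathcal M_\eta$ is determined by $\xi$. Put

$$\Delta(\xi)=\langle U\mid\xi\rangle_{K_*}-\langle U\rangle_{K_*}.$$

Let $E$ be determined by $\xi$, with $h(E)\le\ln^2L$. By Lemma 5 at the scale $r$, the mean fraction of revealed cells given $E$ is $O(\ln^{-2}L)$. Hence

$$\langle\phi_j(S')\mid E\rangle\le C2^j/r+C\ln^{-2}L\qquad(2^j\le r).$$

The square roots of these bounds have a bounded sum, and there are $O(\ln\ln L)$ higher levels. Lemma 4 gives $|\langle\Delta\mid E\rangle|\le CL\sqrt{h(E)}\ln\ln L$. Applying this to the events $\{\pm\Delta>x\}$ yields

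$$\mu_*\big(|\Delta|>CL\sqrt h\,\ln\ln L\big)\le2e^{1-h}\qquad(1\le h\le\ln^2L).\tag{12}$$

In particular, $\Delta^2/V\to0$ in probability.

Call $\xi$ *good* if $|\Delta|\le L\ln^{7/8}L$ and the fraction of revealed cells is at most $1/\ln L$. The second condition fails with probability at most $e^{1-\ln^2L}$, since otherwise conditioning on its failure would contradict the bound $O(\ln^{-2}L)$. Together with (12), this gives

$$\mu_*(\xi\text{ is not good})\le C\exp(-\ln^{3/2}L).\tag{13}$$

*Step 3: a conditional local limit theorem.* All estimates in this step are uniform over good $\xi$ and $|\theta-\theta_*|\le1/L$. Under $P_\theta(\cdot\mid\xi)$, the variable $W$ is a sum of independent terms. There is one term for the edges touching each unrevealed cell, and one for each remaining edge.

Apply (7) to the cells and use (2), (6) and $\ln r\sim\ln L$. The variance $\Sigma^2$ of $W$ and the sum $\Theta$ of the third absolute central moments of the terms satisfy

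$$\Sigma^2=(1+o(1))g^2V,\qquad \Theta\le CL^2r\ln^3L\le CL^3\ln^{-3}L.$$

Let $\varphi$ be the centered characteristic function of $W$. By [19, chapter V, Lemma 1],

$$|\varphi(t)-e^{-\Sigma^2t^2/2}|\le16\,\Theta|t|^3e^{-\Sigma^2t^2/3}\qquad\text{for }|t|\le\Sigma^2/(4\Theta).$$

This range contains $|t|\le\ln L/L$, and $\Theta/\Sigma^3\to0$. For all $|t|\le\pi$, conditioning on every spin gives $|\varphi(t)|\le e^{-cL^2t^2}$. Fourier inversion therefore shows that

$$P_\theta(W=m\mid\xi)=\frac{1+o(1)}{\sqrt{2\pi g^2V}}\qquad\text{whenever }\langle W\mid\xi\rangle_\theta=m.$$

Now let $\psi(\theta)=\ln\langle e^{(\theta-\theta_*)(W-m)}\mid\xi\rangle_{\theta_*}$. We have

$$\psi(\theta_*)=0,\qquad \psi'(\theta_*)=(1+o(1))g\Delta,\qquad \psi''=(1+o(1))g^2V.$$

Since $|\Delta|/V=o(1/L)$, the derivative $\psi'$ vanishes at some $\theta_\xi$ in our interval. There the conditional mean of $W$ is $m$, and $\psi(\theta_\xi)=-(1+o(1))\Delta^2/(2V)$. Hence

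$$P_{\theta_*}(W=m\mid\xi)=e^{\psi(\theta_\xi)}P_{\theta_\xi}(W=m\mid\xi)=\frac{1+o(1)}{\sqrt{2\pi g^2V}}\,e^{-(1+o(1))\Delta^2/(2V)}.$$

*Step 4: parts (i) and (ii).* Average the last formula over $\xi$, using (12) and (13). This gives $P_{\theta_*}(W=m)\sim(2\pi g^2V)^{-1/2}$. By Bayes' formula, uniformly over good $\xi$,

$$\frac{Q(\xi)}{\mu_*(\xi)}=(1+o(1))\exp\Big[-(1+o(1))\frac{\Delta^2}{2V}\Big].\tag{14}$$

This density tends to one in $\mu_*$-probability, which proves (i).

By (13), the outcomes that are not good have $Q$-probability smaller than any power of $L$. So $Q(E)\le2\mu_*(E)+L^{-k}$ for large $L$. For the converse, take $h=(k+1)\ln L$ in (12). Outside a set of $\mu_*$-probability $O(L^{-k-1})$, the density (14) is at least $\exp[-C(\ln\ln L)^2]$. Thus

$$Q(E)\ge\tfrac12e^{-C(\ln\ln L)^2}\mu_*(E)\qquad\text{if }\mu_*(E)\ge L^{-k}.$$

Combining these bounds with (10) at $K_*$ proves (ii).

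*Step 5: part (iii).* Let $\zeta$ be any spin configuration on $\Gamma$. We use the identity for the second derivative that also underlies [7]. Applying (6) and (7) to $\Lambda$ and to the cells of $\Gamma$ gives, for large $L$,

$$\partial_K^2\ln\mu_K(\zeta)=\operatorname{Var}(U\mid\zeta)-\operatorname{Var}U\le-L^2\Big[\frac{8A}\pi\ln\frac1\eta-C\Big],$$

with $C$ independent of $\eta$. For $K_1=K_c+\lambda/L$ and $K_2=K_c+\lambda'/L$, it follows that

$$\sqrt{\mu_{K_1}(\zeta)\mu_{K_2}(\zeta)}\le C\eta^{A(\lambda-\lambda')^2/\pi}\,\mu_{(K_1+K_2)/2}(\zeta).$$

The sum of the left side over $\zeta$ is at least $1-\|\mu_{K_1}-\mu_{K_2}\|_\eta$. Part (i) completes the proof. ∎

### 4.3. Fractal dimensions and percolation exponents

**Corollary.** *Consider $Q$ as in Theorem 2, or $\mu_K$ with $K=K_c+(\lambda+o(1))/L$.*

*(a) With one plus arc and one minus arc, the rescaled interface is tight, and every subsequential limit is mutually absolutely continuous with SLE$_3$. Each limit has dimension $11/8$, and its driving function has quadratic variation $3t$. If $\lambda=0$, the interface converges to SLE$_3$. For every $\lambda$, its mean lattice length is that of the critical regular model up to a factor $L^{o(1)}$.*

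*(b) With plus boundary conditions, the boundary cluster has mean mass $L^{187/96+o(1)}$.*

*Moreover:*

*(c) In the infinite-volume plus state of the regular model, the density of the infinite plus cluster is $P_\infty=(K-K_c)^{5/96+o(1)}$ as $K\downarrow K_c$.*

*Proof.* (a) By Theorems 1 and 2(i), a sequence of events in $\mathcal M_\eta$ has vanishing probability if and only if it does under $\mu_c$. This mutual contiguity transfers tightness and makes the weak limits mutually absolutely continuous. The critical limit is SLE$_3$ [4], which has dimension $11/8$ [20]. For $\lambda=0$ the total variation distance from the critical law tends to zero. For the length, sum (10) or Theorem 2(ii) over edges, with $k=2$.

(b) We recall the standard derivation of the critical one-arm exponent, following [21]. Let $\Pi(k,n)$ be the critical probability that a plus path joins $B_k$ to the plus boundary of $B_n$. For $k<l$ and $4l\le n$,

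$$c\,\Pi(k,4l)\,\Pi(l,n)\le\Pi(k,n)\le\Pi(k,l)\,\Pi(l+1,n).$$

The upper bound is monotonicity in the boundary condition. For the lower bound, join the two paths by a plus circuit in $B_{2l}\setminus B_l$, using FKG, (A) and Lemma 1(a).

The outermost CLE$_3$ loop around the origin has conformal radius below $1/\rho$ with probability $\rho^{-5/96+o(1)}$ [22]. By [5] and Koebe's theorem, the limit points of $\Pi(k,\rho k)$ as $k\to\infty$ obey the same estimate. Iterating over the scales $\rho^i$ and then letting $\rho\to\infty$ gives $\Pi(0,n)=n^{-5/96+o(1)}$.

By monotonicity, a site at distance $d$ from the boundary belongs to the boundary cluster with critical probability between $\Pi(0,CL)$ and $\Pi(0,d-1)$. Summing over sites gives $L^{187/96+o(1)}$. Equation (10) and Theorem 2(ii) transfer this estimate.

(c) Put $L=\lceil(K-K_c)^{-1}\rceil$, and let $\Pi_K(n)$ be the analogue of $\Pi(0,n)$ at $K$. Monotonicity gives $P_\infty\le\Pi_K(L)$.

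An FK path joins $B_L$ to infinity with probability at least $c$. Indeed, the spontaneous magnetization has order $L^{-1/8}$ [23]. It is at most this probability times the wired FK one-arm probability in $B_L$, which is $O(L^{-1/8})$ by [11] and [12, Theorem 1.4].

The gluing used in (b) now gives $P_\infty\ge c\,\Pi_K(4L)$. By Theorem 1, both bounds are $L^{-5/96+o(1)}$. ∎

For the TBIM at fixed concentration, take $m=\lfloor p_bN\rfloor$. The critical equation $p_b=p_c(w)$ becomes

$$(\sqrt2-1)w^2+(2+\sqrt2)w=1,$$

which gives $T_c/J\approx1.585$. The difference $p_b-p_c$ has a negative derivative in $T$, so $y$ is a positive multiple of $\lim(T_c-T)L/\ln L$. Table 1 collects the results.

**Table 1.** Estimates reported in [1] and values proved here. The ratio $\beta_G/\nu_G$ is the finite-size exponent of the cluster density.

| | $T_c/J$ | Critical window | $\beta_G/\nu_G$ | $\kappa$ | $D_I$ | $D_c$ |
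|---|---|---|---|---|---|---|
| Monte Carlo [1] | 1.4897(3) | $L^{-1/\nu_G}$, $\nu_G=1.01(2)$ | 0.051(3) | 3.004(9) | 1.373(8) | 1.948(3) |
| Free concentration | $2/\ln(1+2\sqrt2)$ | $1/L$ | $5/96$ | $3$ | $11/8$ | $187/96$ |
| Fixed concentration | $1.585\ldots$ | $\ln L/L$ | $5/96$ | $3$ | $11/8$ | $187/96$ |

Parts (i) and (iii) of Theorem 2 show that $\ln L/L$ is the exact width of the window. This is a geometrical form of the logarithmic Fisher renormalization predicted in [8, 10].

The second term of (11) arises because the boundary energy in (8) has the same order, $L\ln L$, as the bulk response across the window. Fixed boundaries attract bonds, and the constraint takes these bonds from the interior. At the bulk critical point, a square with fixed boundary spins therefore has the clusters of the regular model at $K_c-1/(2L)$, whatever the dilution. The critical law is recovered at $y=2/\pi$.

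Theorem 2 also holds for the regular model at fixed energy $U/N=2^{-1/2}+(y+o(1))\ln L/L$, provided there are no free arcs and this value is attainable. All values of $U$ then agree modulo 4, so we may replace $W$ by $U/4$ plus a constant. Only the bound $|\varphi(t)|\le e^{-cL^2t^2}$ needs a new argument. Place $cL^2$ mutually nonadjacent $3\times3$ squares in the unrevealed cells. Given the other spins they are independent, and each contributes two consecutive values to $W$ with probabilities bounded below. This gives the bound.

The results have some limits. We treat rectangles with fixed and free arcs, and not the antiperiodic strip of [1]. The value $\kappa=3$ comes from the scaling limit, and we do not derive the winding-angle variance on the lattice. For $\lambda\ne0$ we do not prove that the limiting curve is unique. Finally, part (iii) of Theorem 2 distinguishes the laws on $\mathcal M_\eta$, which contains more information than one interface.

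## 5. Summary

For annealed bond dilution of any strength at fixed concentration, the macroscopic spin clusters have asymptotically the same law, in total variation, as those of the regular Ising model at the coupling given by (11). Probabilities of polynomially rare cluster events agree with the critical ones up to a factor $L^{o(1)}$. This establishes the Ising values of the geometrical exponents estimated in [1]. It also shows that the constraint widens the critical window by a factor $\ln L$, and shifts the effective coupling by an amount set only by the boundary lengths and the area.
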